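\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\large\bf On the QED Radiator at Next-to-Soft Accuracy to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The initial-state radiator for $e^+e^-\to\gamma^*/Z^*$ is known for the three highest powers of the mass logarithm $L$. We obtain terms beyond this accuracy at first subleading power in the radiated fraction $x$. For the photonic radiator, with or without identical-fermion pair interference, we determine all terms $\alpha^n\ln^n x$ and $\alpha^n\ln^{n-1}x$, for every $n$ and every power of $L$. The first tower follows by exponentiating the second-order result. The second requires in addition the evolution of a soft electron--positron pair, whose kernel we derive. The $L$-independent part of the third-order photonic radiator contains $(\alpha/\pi)^3[-2\ln^3x+(\pi^2/3-9/2)\ln^2x]$. Applied to massless quarks, the calculation reproduces a known three-loop Drell--Yan coefficient that is not among its inputs.
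\end{abstract}

Photons emitted before an electron and a positron annihilate lower the energy of the collision, and every precise measurement at an $e^+e^-$ collider has to be corrected for this loss. When the only cut acts on the squared mass $Q^2=(1-x)s$ of the annihilation products, the correction is described by a single function, the radiator:
\begin{equation}
\sigma(s)=\int_0^{x_{\max}}dx\,H(x,s)\,\sigma_0\big((1-x)s\big).
\end{equation}
We neglect powers of the electron mass $m$ and write
\begin{equation}
a=\frac{\alpha}{\pi},\qquad L=\ln\frac{s}{m^2},\qquad \beta=2a(L-1).
\end{equation}

The first radiators were built from electron structure functions~\cite{sf}. The complete second order was computed in~\cite{bbn} and corrected in~\cite{bdrs}. The third-order leading logarithms were given in factorized form in~\cite{jsw}, and in additive form by Montagna, Nicrosini and Piccinini~\cite{mnp}. The most complete fixed-order results now cover the three highest powers of $L$ through ${\cal O}(\alpha^5)$ and the two highest at ${\cal O}(\alpha^6)$~\cite{abds}; part of them has been recalculated and amended in~\cite{av}. Structure functions that resum three towers in $L$ are also available~\cite{fs}. These results rest on two-loop initial conditions~\cite{ome}. The terms $\alpha^nL^k$ with $k\le n-3$, starting with $\alpha^3L^0$, depend on initial conditions at three or more loops, which to our knowledge have not been computed.

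Here we consider the cut graphs that contain a single Dirac trace. Those with only photons in the final state form the photonic radiator, which is the object of~\cite{mnp}; we label this case $\kappa=0$. The remaining ones describe real pairs interfering through the exchange of identical fermions (process IV of~\cite{bbn,bdrs}), and we set $\kappa=1$ when they are included. In both cases the coupling does not run, and soft-photon exponentiation~\cite{yfs} gives $H\simeq\Delta\,\beta x^{\beta-1}$ for $x\to0$. The normalization is the usual soft plus virtual factor,
\[
\Delta=1+a\delta_1+a^2\delta_2+\dots,\qquad \delta_1=\tfrac32L+2\zeta_2-2 .
\]

Our result concerns the next term in the expansion in $x$. For $m^2/s\ll x^2\ll1$, order by order in $a$,
\begin{equation}
H(x,s)=\Delta\,x^{\beta}\left[\frac{\beta}{x}+\overline{R}+{\cal O}(x\ln^kx)\right],
\label{eq:H}
\end{equation}
where
\begin{align}
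R(\ell)={}&-\beta+a^2R_2(\ell)+a^2\int_0^\ell dt\,\big[g(at)-1\big]\nonumber\\
&+(1-\kappa)\,a^2(L-2\ell)\big[g(a\ell)-1\big]+\sum_{n\ge3}a^nq_{n-2}(L,\ell).
\label{eq:R}
\end{align}
Here $R_2$ is the known second-order term, eq.~(\ref{eq:R2}) below. Each $q_{n-2}$ is a polynomial of total degree at most $n-2$, which we do not determine. The bar in (\ref{eq:H}) denotes the replacement
\begin{equation}
\ell^k\to\frac{\partial^k}{\partial\eta^k}
\left[\frac{x^{-\eta}e^{\gamma_E\eta}\,\Gamma(1+\beta)}{\Gamma(1+\beta-\eta)}\right]_{\eta=0}
=(-\ln x)^k+\dots
\label{eq:bar}
\end{equation}
The function $g$ is the power series
\begin{align}
g(y)&=\frac13\int_0^1\frac{du}{u}\,\big[e^{-y{\cal K}/2}\phi_0\big](u)
=1+y+\frac{\pi^2}{8}\,y^2+\dots,\label{eq:g}\\
{\cal K}&={\cal H}+2\ln\frac{u}{\bar u},\qquad \phi_0=6u\bar u,\qquad \bar u=1-u .
\label{eq:K}
\end{align}
The operator ${\cal H}$ is the Efremov--Radyushkin--Brodsky--Lepage kernel~\cite{erbl}. For any test function $f$ it obeys
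\begin{align}
\int_0^1\!du\,f(u)[{\cal H}\phi](u)&=\int_0^1\!du\!\int_0^1\!dv\,V(u,v)\,[f(v)-f(u)]\,\phi(v),\nonumber\\
V(u,v)&=\frac uv\Big(1+\frac1{v-u}\Big)\theta(v-u)+(u\to\bar u,\ v\to\bar v).
\label{eq:erbl}
\end{align}
Since $q_{n-2}$ has at most $n-2$ logarithms, eqs.~(\ref{eq:H})--(\ref{eq:g}) fix the terms $a^nx^0\ln^nx$ and $a^nx^0\ln^{n-1}x$ of $H$ for every $n$ and every power of $L$.

The derivation is a perturbative factorization argument. Like other resummations, it takes the hard, collinear and soft momentum regions to be the complete set. Besides the second-order radiator and standard one-loop kernels, it uses three published results.
\begin{itemize}
\item[(a)] {\it Mass factorization.} At fixed $Q^2$, the dependence on $m$ is generated by one non-singlet anomalous dimension $\gamma(N)$ for each beam~\cite{ome,abds}; transitions between different partons do not affect the first two powers of the large-$N$ expansion~\cite{amr}. For fixed coupling, the reciprocity relation~\cite{rec} gives
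\begin{equation}
\gamma(N)=-A\ell+B+\frac{AB-A^2\ell-A/2}{N}+{\cal O}\Big(\frac{\ell^k}{N^2}\Big),
\qquad \ell=\ln N+\gamma_E .
\label{eq:gam}
\end{equation}
This form is confirmed by the three- and four-loop results of~\cite{mvv}. Without closed fermion loops $A=a$ exactly, while $B=\frac34a+\dots$

\item[(b)] {\it Threshold factorization at subleading power}~\cite{bbjv}. In the annihilation of massless fermions, the corrections of relative order $1/N$ contain the leading-power hard factor and are of two kinds. Kinematic corrections involve at most two derivatives of the leading-power soft function. Dynamical corrections are insertions of soft operators on the Wilson line of one beam, convoluted with collinear coefficient functions. These operators are linear or quadratic in the soft gauge field, or bilinear in the soft fermion field.

\item[(c)] {\it The Low--Burnett--Kroll theorem.} For photons with $p\cdot k\ll m^2$, the first subleading coupling to an unpolarized electron of momentum $p$ is fixed by its charge and mass, to all orders~\cite{lbk}. It is at most quadratic in the photon field.
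\end{itemize}

We begin by passing to moments. Define, at fixed $Q^2$ and with $L$ temporarily standing for $\ln(Q^2/m^2)$,
\begin{equation}
\int_0^1dz\,z^{N-1}H(1-z,Q^2/z)=e^{Y}\Big[1+\frac{E}{N}+\dots\Big],
\end{equation}
where $e^Y=\Delta\,\Gamma(1+\beta)N^{-\beta}$. By (a), $Y=-\beta\ell+2BL+\hbox{const}$, and
\begin{equation}
\frac{\partial E}{\partial L}=-a+2aB-2a^2\ell\qquad(\kappa=1).
\label{eq:dE}
\end{equation}
Define $R$ in the same way from the Laplace transform at fixed $s$,
\[
\int dx\,e^{-Nx}H(x,s)=e^Y\Big[1+\frac RN+\dots\Big].
\]
Inverting this transform term by term gives (\ref{eq:H}) and (\ref{eq:bar}). To relate $R$ to $E$, put $w=-\ln z$. Then $\ln Q^2=\ln s-w$ and $dx\,e^{-Nx}=dw\,e^{-Nw}(1-w+Nw^2/2+\dots)$. The Laplace transform is therefore obtained by applying $1+\partial_N\partial_L+\partial_N+\frac12N\partial_N^2$ to the moments, so that
\begin{equation}
R=E-2a+2a\beta\ell-2\beta B+\tfrac12\beta(\beta-1).
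\label{eq:RE}
\end{equation}
From third order on, $R-E$ is linear in $L$ and can be absorbed into $q_{n-2}$.

The first two orders can be read off the literature. The first gives $R=-\beta$. For the second, we expand eq.~(80) of~\cite{bdrs} about $z=1$. With $X=\ln x$, the coefficient of $a^2x^0$ in the photonic radiator is
\[
X^2-\big(4L^2-6L+\tfrac32\big)X-L^2+\big(\tfrac52-4\zeta_2\big)L-\tfrac13+\tfrac{16}3\zeta_2 .
\]
Comparison with (\ref{eq:H}) yields
\begin{equation}
R_2=\ell^2+\big(2L-\tfrac52\big)\ell+2L^2-\tfrac92L+\tfrac{11}3+\tfrac73\zeta_2-\kappa\,(L-2\ell+c_0).
\label{eq:R2}
\end{equation}
The logarithms in the $\kappa$ term are derived below, and the number $c_0$ will not be needed. By (\ref{eq:RE}), the $L$-dependent part of $E$ at this order is $a^2(\frac52-2\ell)L$ for $\kappa=0$. By (\ref{eq:dE}) it is $a^2(\frac32-2\ell)L$ for $\kappa=1$. Hence
\begin{equation}
\frac{\partial}{\partial L}\big(E_{\kappa=1}-E_{\kappa=0}\big)=-a^2+{\cal O}(a^3).
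\label{eq:norm}
\end{equation}

We now turn to $E_{\ge3}$, the part of $E$ of order $a^3$ and higher. The hard factor depends on the square of the momentum entering the annihilation vertex. This is $Q^2$, so the hard factor is independent of $N$ and drops out of $E$. Without closed loops the soft photon is a free field, and the leading-power soft function is the exponential of its one-loop value. Two derivatives of it produce relative corrections of order $a$ and $a^2$ only. Thus $E_{\ge3}$ comes entirely from the operator insertions in (b).

Let $p$ and $\bar p$ be the beam momenta. Parametrize the path of the electron as $-\tau p^\mu$, with $\tau>0$ and the annihilation at $\tau=0$. The measurement is invariant under rotations and reflections of the transverse plane. The operators of (b) that share this invariance are
\begin{align}
O_\gamma&=e\,p^\mu\partial_\perp^iF_{i\mu}(\tau),\nonumber\\
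O_{\gamma\gamma}&=e^2p^\mu p^\nu F_{i\mu}(\tau_1)F_{i\nu}(\tau_2),\label{eq:ops}\\
O_\psi&=\bar\psi(\tau_1)\,p\!\!\!/\,[\tau_1,\tau_2]\,\psi(\tau_2),\qquad\tau_1>\tau_2,\nonumber
\end{align}
where $[\tau_1,\tau_2]$ is a straight gauge link. We write $\langle O\rangle$ for the soft function with $O$ inserted, divided by the one without insertion. Its $N$-independent part belongs to $Y$ and is omitted.

If $K$ is the soft momentum leaving the insertion, put $\omega=2p\cdot K$ and $\bar\omega=2\bar p\cdot K$. The collinear coefficients are generated at virtuality $\omega$. Real emission carries the weight $e^{-N(\omega+\bar\omega)/s}$, so the typical squared transverse momentum is $\omega\bar\omega/s\sim\omega/N$. Counting both beams, we write
\begin{equation}
E_{\ge3}=2\int\frac{d\omega}{\omega}\,\rho_{\ge3}(\omega).
\label{eq:rho}
\end{equation}

The electron mass enters this expression in two ways. For $\omega\gg m^2$ it is an infrared parameter. The coefficients are then those of the massless theory, and $m$ remains in the soft Lagrangian and in an $N$-independent factor for each incoming particle. For $\omega\lesssim m^2$ the soft momenta are far below the pair threshold. Only photon operators are then present, and their coefficients depend on $\omega/m^2$, as in~\cite{dd}.\footnote{For $\omega\sim m^2$ there is also a helicity-flip amplitude linear in $p^\mu F_{i\mu}$. Its square involves a one-photon phase space proportional to $1/N$, and falls as a power for both $\omega\gg m^2$ and $\omega\ll m^2$. It adds only constants to $E$.} The poles of the coefficients are removed by renormalizing the operators. The one exception is the pole due to the momentum dependence of the cusp divergence. Since $A=a$, it is the product of a one-loop pole and a one-loop soft integral, and it is of order $a^2$ exactly.

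The averages of the two photon operators can be evaluated to all orders. An operator linear in a free field has a single contraction with the eikonal current $j^\mu=p^\mu/p\cdot K-\bar p^\mu/\bar p\cdot K$. For $O_\gamma$ the contraction is proportional to $K_\perp^2\,p\cdot j\propto\omega$, and the phase space to $d\omega\,d\bar\omega/s$. For $\omega\gg m^2/N$ this gives
\begin{equation}
\langle O_\gamma\rangle\propto\frac aN\,e^{-N\omega/s}\,\omega\,d\omega ,
\label{eq:Og}
\end{equation}
with no logarithm and no higher-order correction. The average of $O_{\gamma\gamma}$ is a product of two such contractions plus a self-contraction. Each factor $\langle p^\mu F_{i\mu}\rangle$ is a transverse vector and vanishes by symmetry. The self-contraction along a light ray is scaleless. Therefore
\begin{equation}
\langle O_{\gamma\gamma}\rangle=0 .
\end{equation}
Neither photon operator has an anomalous dimension, and neither can produce a real pair without a second trace.

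The operator $O_\psi$ describes an electron that turns into a collinear photon at $\tau_1$ by emitting a soft electron, and turns back at $\tau_2$ by emitting a soft positron. Let the two soft particles carry $\omega_1=u\omega$ and $\omega_2=\bar u\omega$. The propagators of the collinear photon and of the collinear electron give the tree-level coefficient
\begin{equation}
J_\psi\propto\frac{a}{\omega_1(\omega_1+\omega_2)}=\frac{a}{u\,\omega^2}.
\label{eq:J}
\end{equation}
At lowest order the pair is joined to the Wilson lines by one photon of momentum $K$. By current conservation, the fermion part is proportional to $K^2p^\mu-(p\cdot K)K^\mu$. Contraction with $j_\mu/K^2$ leaves $p\cdot j=-s/\bar\omega$. The photon pole has cancelled, so only the cut through the pair contributes. There are two cases.
\begin{itemize}
\item For $\omega/N\ll m^2$ that cut is closed, and $\langle O_\psi\rangle$ vanishes at order $a$.
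\item For $\omega/N\gg m^2$ the fermions are effectively massless. Their two-body phase space is uniform in $u$. Contracting the fermion part with $p_\mu$ gives ${\rm tr}(k\!\!\!/_1p\!\!\!/\,k\!\!\!/_2p\!\!\!/)=2u\bar u\,\omega^2$, so its coefficient is proportional to $u\bar u$. Integrating over $K_\perp^2<\omega\bar\omega/s$ and over $\bar\omega$, we find
\end{itemize}
\begin{equation}
\langle O_\psi\rangle\propto\frac aN\,e^{-N\omega/s}\,\phi_0(u)\,du\;\omega\,d\omega .
\label{eq:Opsi}
\end{equation}
Fermionic soft functions at this order were studied for QCD in~\cite{bjv}.

To sum the logarithms we need the evolution equation $dO_\psi/d\ln\mu^2=-\frac a2{\cal K}O_\psi+\dots$, where the dots stand for mixing into the photon operators. For $\omega\ll s/N$, the average (\ref{eq:Opsi}) in position space belongs to the family
\begin{equation}
\int_0^1du\,\frac{\phi(u)}{\tau_u^2},\qquad\tau_u=u\tau_1+\bar u\tau_2 .
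\label{eq:family}
\end{equation}
We show that ${\cal K}$ preserves this family and acts on $\phi$ as in (\ref{eq:K}). In Feynman gauge, graphs involving only the two Wilson lines cancel in the ratio $\langle O_\psi\rangle$. Graphs involving only $O_\psi$ give ${\cal H}$. It remains to consider a photon exchanged between $O_\psi$ and a Wilson line.

The electron line does not couple to the link, because both run along $p$, but it does couple to the two fermion fields. A light-like segment from $\tau$ to $\tau'$, attached to a fermion at $\tau$, contributes to ${\cal K}$ the standard term~\cite{bb}
\begin{equation}
\int_0^1d\xi\,\frac{\xi}{1-\xi}\,\big[f(\tau)-f\big(\xi\tau+(1-\xi)\tau'\big)\big].
\label{eq:seg}
\end{equation}
Additive constants cancel between the two opposite charges. Each fermion sees one segment ending at $\tau'=0$ and one ending at infinity. The charge of the beam runs from infinity to $\tau_1$ and from $\tau_2$ to $0$. These two attachments enter with a plus sign and the other two with a minus sign.

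For $\tau'\to\infty$, (\ref{eq:seg}) multiplies a plane wave by $\ln\omega_i$ plus a common constant. The two segments ending at infinity therefore give $\ln(\omega_1/\omega_2)=\ln(u/\bar u)$. For $\tau'=0$ we use the elementary integral
\[
\int_0^1d\xi\,\frac{\xi}{1-\xi}\left[\frac1{(\tau+c)^2}-\frac1{(\xi\tau+c)^2}\right]
=\frac{1}{(\tau+c)^2}\,\ln\frac{c}{\tau+c}.
\]
It shows that the two segments ending at $0$ multiply $\tau_u^{-2}$ by $\ln(u\tau_1/\tau_u)-\ln(\bar u\tau_2/\tau_u)$.

The positron line has no ultraviolet divergence with the fermion fields, since only transverse loop momenta survive between $p\!\!\!/$ and $\bar p\!\!\!/$. It does have one with the link. A light-like cusp with a side of length $\tau$ contributes $\ln\tau$ to ${\cal K}$~\cite{kk}. The link removes the stretch between $\tau_2$ and $\tau_1$ from the electron line, and so contributes $\ln(\tau_2/\tau_1)$. The three contributions add up to
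\begin{equation}
\ln\frac u{\bar u}+\ln\frac{u\tau_1}{\bar u\tau_2}+\ln\frac{\tau_2}{\tau_1}=2\ln\frac u{\bar u}.
\end{equation}
The positions have cancelled, which establishes (\ref{eq:K}).\footnote{The coupling of a fermion to a cusp is the mechanism behind the Lange--Neubert kernel~\cite{ln}. Terms in $\ln u$ and $\ln\bar u$ also occur in the QED evolution of meson distribution amplitudes~\cite{bbtv}.}

The coefficient functions have no large logarithms at $\mu^2=\omega$. Evolve them down to $\mu^2=\omega e^{-t}$. Let $P(t)$ be the contribution to $\rho$ of the evolved coefficient of $O_\gamma$, including all mixing from $O_\psi$, taken with the average (\ref{eq:Og}). Let $\Pi(t)$ be that of the evolved coefficient of $O_\psi$, taken with (\ref{eq:Opsi}). In both we set $e^{-N\omega/s}=1$. These functions are independent of $m$, of $N$ and of $\kappa$. Equations (\ref{eq:J}), (\ref{eq:Opsi}) and (\ref{eq:K}) give
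\begin{equation}
\Pi(t)=\Pi_0\,g(at)+\sum_{n\ge3}{\cal O}(a^nt^{n-3}),\qquad\Pi_0\propto a^2 .
\label{eq:Pi}
\end{equation}
The integrals over $u$ converge at every order, because ${\cal K}^k\phi_0$ vanishes linearly at both ends, up to logarithms.

The first coefficients of $g$ are easily found. Denote by $\{\cdots\}$ the average with the weight $\phi_0/(3u)=2\bar u$, and put $\lambda=\ln(u/\bar u)$. Then
\[
\{\ln u\}=-\tfrac32,\quad\{\ln\bar u\}=-\tfrac12,\quad
\{\ln^2u\}=\tfrac72,\quad\{\ln^2\bar u\}=\tfrac12,\quad
\{\ln u\ln\bar u\}=2-\zeta_2 .
\]
One has ${\cal H}\phi_0=0$, and (\ref{eq:erbl}) gives $\int du\,V(u,v)(1/v-1/u)=-(\frac32+\ln v)/v$. Hence
\begin{equation}
g'(0)=-\{\lambda\}=1,\qquad
g''(0)=\tfrac12\big\{\big(2\lambda-\tfrac32-\ln u\big)\lambda\big\}=\tfrac32\zeta_2 ,
\end{equation}
as stated in (\ref{eq:g}).

We can now perform the integral (\ref{eq:rho}). It is cut off at $\omega\sim s/N$, and for $L>2\ell$ it splits into three ranges.
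\begin{itemize}
\item[I.] $\omega\ll m^2$. By (c), the insertion has uncorrected coefficients and is at most quadratic in a free field. Its average has terms of order $a$ and $a^2$ only. Thus $\rho_{\ge3}$ vanishes, up to powers of $\omega/m^2$.

\item[II.] $m^2\ll\omega\ll m^2N$, of length $\ell$ in $\ln\omega$. The soft fermions are virtual and are integrated out at $\mu=m$, where their matching has no large logarithms. The average of $O_\psi$ vanishes at lowest order, so $\rho=P(t)$ with $t=\ln(\omega/m^2)$.

\item[III.] $m^2N\ll\omega\ll s/N$, of length $L-2\ell$. The soft averages have the single scale $\mu^2=\omega/N$. The lowest-order average of $O_\psi$ is a real pair, so $\rho=P(\ell)+\kappa\Pi(\ell)$. Selecting final states with or without a pair creates no collinear logarithm, since the squared splitting $\gamma\to e^+e^-$ would be a second trace.
\end{itemize}
In II and III, higher corrections to $\langle O_\psi\rangle$ change $\rho$ by terms of order $a^n$ with at most $n-3$ logarithms.

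It remains to find $\Pi_0$ and $P$, and no further diagram is needed for this. Increasing $L$ at fixed $N$ lengthens range III and changes nothing else in (\ref{eq:rho}). At second order, real pairs contribute $2\Pi_0(L-2\ell)$ plus a constant. Equation (\ref{eq:norm}) then gives
\begin{equation}
2\Pi_0=-a^2,
\end{equation}
and with it the $\kappa$ term in (\ref{eq:R2}). From third order on, (\ref{eq:dE}) says that for $\kappa=1$ the density in range III equals $aB$, which contains no logarithm. The logarithms of $P$ must therefore cancel those of $\Pi$:
\begin{equation}
2P_{\ge3}(t)=a^2\big[g(at)-1\big]+\sum_{n\ge3}{\cal O}(a^nt^{n-3}).
\label{eq:P}
\end{equation}
The transition regions around $\omega=m^2$, $m^2N$ and $s/N$ have a width of order one in $\ln\omega$. There the soft averages differ from their asymptotic forms, but they contain no large logarithm. By (\ref{eq:Pi}) and (\ref{eq:P}), these regions contribute at most $n-2$ logarithms at order $a^n$. Up to terms of that degree,
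\begin{equation}
E_{\ge3}=2\int_0^\ell dt\,P_{\ge3}(t)+2(L-2\ell)\big[P(\ell)+\kappa\Pi(\ell)\big]_{\ge3}.
\end{equation}
Inserting (\ref{eq:Pi}) and (\ref{eq:P}), and using (\ref{eq:RE}), we obtain (\ref{eq:R}). This completes the derivation.

The new terms in (\ref{eq:R}) begin as
\begin{equation}
R_{\ge3}\simeq
\begin{cases}
a^3\big(L\ell-\tfrac32\ell^2\big)+a^4\zeta_2\big(\tfrac34L\ell^2-\tfrac54\ell^3\big)+\dots&(\kappa=0),\\[4pt]
\tfrac12a^3\ell^2+\tfrac14a^4\zeta_2\,\ell^3+\dots&(\kappa=1).
\end{cases}
\label{eq:R34}
\end{equation}
They are present even when only photons are emitted, because the electron line can fold back into a virtual soft pair. Real pairs cancel this effect above their threshold, in range III, but cannot do so in range II.

For use in an additive radiator we expand (\ref{eq:H}) to third order. Put $b=2(L-1)$ and
\[
r(X)=X^2-\big(2L-\tfrac52\big)X+2L^2-\tfrac92L+\tfrac{11}3+\tfrac43\zeta_2 .
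\]
The rule (\ref{eq:bar}) sends $\ell\to\Lambda$ and $\ell^2\to\Lambda^2-\psi'(1+\beta)$, with $\Lambda=-X+\gamma_E+\psi(1+\beta)$. The coefficient of $a^3x^0$ in the photonic radiator is then
\begin{align}
h^{(3)}={}&-\tfrac12b^3X^2-\delta_1b^2X-\delta_2b+(\delta_1+bX)\,r(X)\nonumber\\
&+b\big[\zeta_2\big(2L-\tfrac52-2X\big)+2\zeta_3\big]-LX-\tfrac32X^2+c_1L+c_2X+c_3 ,
\label{eq:h3}
\end{align}
where $c_1$, $c_2$ and $c_3$ are the undetermined numbers in $q_1$. Setting $L=0$, and repeating the expansion for $\kappa=1$, we find
\begin{equation}
h^{(3)}\big|_{L^0}=-2\ln^3x+\Big(\frac{\pi^2}3-\frac92+6\kappa\Big)\ln^2x+{\cal O}(\ln x).
\label{eq:L0}
\end{equation}

We compare these results with existing ones in three ways. The first concerns the leading logarithms. With $\delta_2=(\frac98-2\zeta_2)L^2+\dots$, the coefficient of $L^3$ in (\ref{eq:h3}) is $-4X^2-2X+\frac34+4\zeta_2$. This agrees with the limit $x\to0$ of the function $h_3$ in eq.~(5) of~\cite{mnp}.

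The second comparison tests the pair evolution itself. Consider massless annihilation in $4-2\epsilon$ dimensions. At third order, the region of $E$ with $j$ soft and $3-j$ collinear integrations scales as $N^{(3+j)\epsilon}$, for $j=1,2,3$. The region $j=2$ is the lowest-order pair with the one-loop $J_\psi$. Its leading pole is the product of the density $2\Pi_0$, the collinear pole $-ag'(0)/\epsilon$, and the factor $-1/(3\epsilon)$ from $\int_0^{s/N}d\omega\,\omega^{-1-3\epsilon}$. This product is $-a^3/(3\epsilon^2)$. By (\ref{eq:gam}), the sum of the three regions has only a simple pole, independent of $N$. As in~\cite{vogt}, this fixes the double poles of the other two regions, and the total is
\begin{equation}
\frac{a^3}{6\epsilon^2}\,N^{4\epsilon}\big(N^\epsilon-1\big)^2\;\to\;\frac{a^3\ell^2}{6}.
\label{eq:DY}
\end{equation}
In particular, there is no $a^3\ell^3$ term. The same terms can be taken from the three-loop Drell--Yan cross section~\cite{ddm}, in the exponentiated form of~\cite{amr}. Its $C_F^3$ part contains $2(\alpha_s/4\pi)^3\varphi^{(k)}_{q,3}\ln^k(1-z)$ for $k=2,3$, with
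\[
\varphi^{(3)}_{q,3}\big|_{C_F^3}=0,\qquad\varphi^{(2)}_{q,3}\big|_{C_F^3}=\frac{16}3 ;
\]
see eq.~(B.1) of~\cite{amrst}. Since $2\cdot\frac{16}3/4^3=\frac16$, this agrees with (\ref{eq:DY}) in sign and magnitude.

The third comparison is an internal check of the mass dependence. In the three-loop initial condition of the structure function, the regions scale as $N^{-\epsilon}$, $N^0$ and $N^{\epsilon}$. The first is again the pair with the one-loop $J_\psi$, now for one beam and integrated over $\omega>m^2N$. Its leading pole is $\Pi_0(-a/\epsilon)/(3\epsilon)=a^3/(6\epsilon^2)$. The same cancellation of poles gives
\begin{equation}
\frac{a^3}{6\epsilon^2}\,N^{-\epsilon}\big(N^\epsilon-1\big)^2\;\to\;\frac{a^3\ell^2}{6}.
\end{equation}
The logarithm of the single-trace $\overline{\rm MS}$ initial condition therefore contains $a^3\ell^2/(6N)$, which a future three-loop calculation can test. Two such terms together with (\ref{eq:DY}) give $\frac12a^3\ell^2$, in agreement with (\ref{eq:R34}) for $\kappa=1$.

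The new terms are numerically small. Integrated over $0<x<1$, the two logarithms in (\ref{eq:L0}) give $a^3(3+2\pi^2/3)\simeq1.2\times10^{-7}$ for $\kappa=0$. This supports truncating the photonic radiator after three towers in $L$ near a resonance, where small $x$ dominates. It is not a bound on the full $\alpha^3L^0$ term. We have not determined the single logarithm and the constant in (\ref{eq:L0}), the higher powers of $x$, or the contributions with more than one Dirac trace.

In conclusion, eqs.~(\ref{eq:H})--(\ref{eq:K}) give the two highest next-to-soft logarithms of the photonic radiator at every order in $\alpha$ and for every power of $L$. This includes the powers that two-loop initial conditions do not reach. The highest tower is fixed by the second-order radiator. The next one requires the evolution of a soft fermion pair and, from third order on, is missed by exponentiating the second-order result.

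\begin{thebibliography}{99}
\bibitem{sf} E.A. Kuraev and V.S. Fadin, Sov. J. Nucl. Phys. 41 (1985) 466; O. Nicrosini and L. Trentadue, Phys. Lett. B196 (1987) 551.
\bibitem{bbn} F.A. Berends, W.L. van Neerven and G.J.H. Burgers, Nucl. Phys. B297 (1988) 429.
\bibitem{bdrs} J. Bl\"umlein, A. De Freitas, C.G. Raab and K. Sch\"onwald, Nucl. Phys. B956 (2020) 115055, arXiv:2003.14289.
\bibitem{jsw} S. Jadach, M. Skrzypek and B.F.L. Ward, Phys. Lett. B257 (1991) 173.
\bibitem{mnp} G. Montagna, O. Nicrosini and F. Piccinini, Phys. Lett. B406 (1997) 243, hep-ph/9611463.
\bibitem{abds} J. Ablinger, J. Bl\"umlein, A. De Freitas and K. Sch\"onwald, Nucl. Phys. B955 (2020) 115045, arXiv:2004.04287.
\bibitem{av} A. Arbuzov and U. Voznaya, arXiv:2405.03443; arXiv:2606.11742.
\bibitem{fs} S. Frixione and K. Sch\"onwald, arXiv:2608.21181.
\bibitem{ome} J. Bl\"umlein, A. De Freitas and W.L. van Neerven, Nucl. Phys. B855 (2012) 508; M. Stahlhofen, arXiv:2508.16964.
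\bibitem{yfs} D.R. Yennie, S.C. Frautschi and H. Suura, Ann. Phys. 13 (1961) 379.
\bibitem{erbl} A.V. Efremov and A.V. Radyushkin, Phys. Lett. B94 (1980) 245; G.P. Lepage and S.J. Brodsky, Phys. Rev. D22 (1980) 2157.
\bibitem{amr} A.H. Ajjath, P. Mukherjee and V. Ravindran, arXiv:2006.06726.
\bibitem{rec} Yu.L. Dokshitzer, G. Marchesini and G.P. Salam, Phys. Lett. B634 (2006) 504; B. Basso and G.P. Korchemsky, Nucl. Phys. B775 (2007) 1.
\bibitem{mvv} S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys. B688 (2004) 101; S. Moch, B. Ruijl, T. Ueda, J.A.M. Vermaseren and A. Vogt, JHEP 10 (2017) 041.
\bibitem{bbjv} M. Beneke, A. Broggio, S. Jaskiewicz and L. Vernazza, JHEP 07 (2020) 078, arXiv:1912.01585.
\bibitem{lbk} M. Luke and A.V. Manohar, Phys. Lett. B286 (1992) 348; T. Engel, arXiv:2304.11689; arXiv:2311.17612. For next-to-eikonal exponentiation see E. Laenen, G. Stavenga and C.D. White, JHEP 03 (2009) 054.
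\bibitem{dd} V. Del Duca, Nucl. Phys. B345 (1990) 369.
\bibitem{bjv} A. Broggio, S. Jaskiewicz and L. Vernazza, arXiv:2107.07353.
\bibitem{bb} I.I. Balitsky and V.M. Braun, Nucl. Phys. B311 (1989) 541.
\bibitem{kk} I.A. Korchemskaya and G.P. Korchemsky, Phys. Lett. B287 (1992) 169.
\bibitem{ln} B.O. Lange and M. Neubert, Phys. Rev. Lett. 91 (2003) 102001.
\bibitem{bbtv} M. Beneke, P. B\"oer, J.-N. Toelstede and K.K. Vos, JHEP 11 (2021) 059.
\bibitem{vogt} A. Vogt, Phys. Lett. B691 (2010) 77.
\bibitem{ddm} C. Duhr, F. Dulat and B. Mistlberger, Phys. Rev. Lett. 125 (2020) 172001.
\bibitem{amrst} A.H. Ajjath, P. Mukherjee, V. Ravindran, A. Sankar and S. Tiwari, arXiv:2107.09717.
\end{thebibliography}

\end{document}
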